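# Optimal Localization of Changes in High-Dimensional Vector Autoregressive Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the times at which the coefficients of a high-dimensional Gaussian vector autoregression change. For sparse coefficient matrices we determine, at every sparsity level and up to constants, the signal-to-noise ratio needed to find all change points. We also prove upper and lower bounds on the localization error that have the same form throughout the feasible region. Under the assumptions of Wang, Yu, Rinaldo and Willett (2019), the optimal error is of order $\log(eK)/\kappa^2$ for $K$ changes of size at least $\kappa$. It involves neither the dimension nor the sparsity, which disproves their optimality conjecture. Closer to the detection boundary the error is inflated by an explicit factor. The upper bounds extend to dense coefficient matrices, even when the dimension far exceeds the segment lengths.

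## 1 Introduction

A vector autoregressive (VAR) model describes how the coordinates of a time series drive one another. A change in its coefficients need not alter the mean or the marginal covariance. In high dimensions, a segment between two changes may also be too short for its coefficients to be estimated well.

Consider $n$ observations in dimension $p$, with $K$ changes that are at least $\Delta$ apart and of Frobenius size at least $\kappa$. Suppose that each coefficient matrix has at most $d_0$ nonzero entries. For matrices with a common support, Wang, Yu, Rinaldo and Willett (2019), hereafter WYRW, assume
$$\Delta\kappa^2\gtrsim K d_0^2\log^{1+\xi}(n\vee p),\qquad \xi>0. \tag{1}$$
Their main theorem gives localization error $Kd_0^2\log(n\vee p)/\kappa^2$. A second step reduces this to $d_0\log(n\vee p)/\kappa^2$, which they conjecture to be minimax optimal. They leave the minimax rates open.

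This paper finds those rates and weakens the sparsity assumption. The following example shows the size of the gain.

**Example 1.** Let a VAR(1) process with identity noise covariance have coefficient matrix $O/2$ up to time $n/2$, where $O$ is an unknown dense orthogonal matrix. At time $n/2$ the matrix changes by $\kappa\le1/4$ in Frobenius norm. Condition (1) requires $n\kappa^2\gg p^4$. If a single unknown entry changes, we need only $n\kappa^2\gtrsim\log(ep)$, and the error is $O_P(\kappa^{-2})$. If the change is arbitrary, we need $n\kappa^2\gtrsim p$, and the error is $O_P\{\kappa^{-2}+p^2/(n\kappa^4)\}$.

### 1.1 Problem formulation

**Definition 1.** A stable Gaussian VAR($L$) process with coefficients $A=(A[1],\dots,A[L])\in\mathbb R^{p\times pL}$ is the stationary solution of
$$X_t=\sum_{l=1}^LA[l]X_{t-l}+\varepsilon_t,\qquad \varepsilon_t\overset{\text{i.i.d.}}{\sim}\mathcal N(0,\Omega),$$
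where $I-\sum_lA[l]z^l$ is invertible for all complex $|z|\le1$.

**Model 1.** Let $K\ge0$ and $1=\eta_0<\eta_1<\dots<\eta_{K+1}=n+1$. The segments $(X_t)_{\eta_k\le t<\eta_{k+1}}$ are independent. Segment $k$ is a stretch of a stable Gaussian VAR($L$) process with coefficients $A_k$, and $D_k=A_k-A_{k-1}\ne0$. The noise covariance $\Omega$ is unknown and common to all segments.

This is the model of WYRW, except that they take $\Omega$ proportional to $I$. For $1\le k\le K$ put
$$\kappa_k=\|D_k\|_F,\qquad \Delta_k=\min\{\eta_k-\eta_{k-1},\ \eta_{k+1}-\eta_k\},\qquad \rho_k=\Delta_k\kappa_k^2,$$
and let $\kappa=\min_k\kappa_k$ and $\Delta=\min_k\Delta_k$. The goal is to estimate $K$ and $\eta_1,\dots,\eta_K$.

### 1.2 Summary of main contributions

The results are expressed through two functions:
$$\psi(s,\ell)=s\log\Big(1+\frac{p\sqrt\ell}{s}\Big)+\ell,\qquad \omega_c(\rho,s)=1+\frac{p^2}{\rho}e^{-c\rho/s}.$$
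In this summary the confidence level is fixed and $\kappa\le1/4$.

First, the necessary and sufficient signal-to-noise condition is
$$\Delta\kappa^2\gtrsim\psi\big(d_0,\log(en/\Delta)\big).$$
The right side is at most of order $d_0\log(ep)+\log(en/\Delta)$. It stops growing with $d_0$ once $d_0$ exceeds $p\sqrt{\log(en/\Delta)}$.

Second, under this condition the minimax value of $\max_k|\widehat\eta_k-\eta_k|$ is
$$\frac{\log(eK)}{\kappa^2}\,\omega_c(\Delta\kappa^2,d_0),$$
up to a constant factor and the value of the constant $c$.

Third, these upper bounds depend only on the sparsity of the *change*, provided that the segments meet a length condition that does not involve $\kappa$. If that condition fails, the bounds hold with $d_0$ replaced by the squared number of coordinates involved in the change, whatever the coefficient matrices are.

One procedure attains all of these bounds without knowing $K$, the spacings, the jump sizes or the sparsity. On the sparse class, a polynomial-time version attains them except when $d_0=p^{1-o(1)}$ and $d_0=o(p)$.

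### 1.3 Related work

Changes in high-dimensional VAR coefficients are also studied by Safikhani and Shojaie (2022), Bai, Safikhani and Michailidis (2023), and Cho, Maeng, Eckley and Fearnhead (2024). Enikeeva, Klopp and Rousselot (2023) give minimax testing bounds for one change between low-rank matrices. Sun, Karmakar and Michailidis (2026) treat mean shifts under fixed VAR dynamics.

In regression, Xu, Wang, Zhao and Yu (2024) obtain errors of order $\kappa^{-2}$ under temporal dependence. Gao and Wang (2022) and Cho, Kley and Li (2024) allow dense coefficients, and Cho and Li (2025) also allow dense changes. Section 3.3 compares the closest of these results with ours.

For changes in the mean of independent vectors, thresholds with the shape of $\psi$ are due to Liu, Gao and Samworth (2021) and Pilliat, Carpentier and Verzelen (2023). Verzelen et al. (2023) give optimal univariate localization bounds, and Kaul and Michailidis (2025) obtain dimension-free rates for sparse mean shifts. An analogue of our dense rate $p^2/(\Delta\kappa^4)$ appears in Wang and Shao (2023).

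Our procedure uses several existing ideas:

- Differences of Yule–Walker residuals at a pilot estimate come from Cho, Maeng, Eckley and Fearnhead (2024). Scanning covariances without a pilot comes from Cho, Kley and Li (2024).
- Learning a projection on separate data follows Wang and Samworth (2018) and Gao, Wang and Shao (2023).
- Selecting and aggregating coordinates on different subsamples follows Kovács et al. (2024) and Li et al. (2023).
- Keeping the narrowest significant intervals follows Baranowski, Chen and Fryzlewicz (2019) and Pilliat et al. (2023).

To our knowledge, the sharp threshold for VAR models, the two-sided bound involving $\omega_c$, and Lemma 10(b) on dense coefficient matrices are new.

### 1.4 Notation

Intervals of time are sets of integers. For matrices, $\langle\cdot,\cdot\rangle$ is the trace inner product, and $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ are the Frobenius and operator norms. The quantities $\|\cdot\|_1$ and $\|\cdot\|_0$ are entrywise. The matrix $V_S$ agrees with $V$ on the index set $S$ and is zero elsewhere, and $\|V\|_{(m)}=\max_{|S|=m}\|V_S\|_F$. The symbol $\oint$ denotes the average over the unit circle. Constants $C,c>0$ depend only on $L$ and on $\Lambda$ in Assumption 1, and may change between occurrences.

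## 2 Methods

Fix a confidence parameter $\delta\in(0,1)$ and tuning constants $M\ge L$, $\lambda$, $\alpha$, $\gamma$ and $C_h\ge2M$. Put $P=(M+1)p$, $N=pP$, and
$$Z_t=(X_t^\top,\dots,X_{t-M}^\top)^\top,\qquad Y_t=(X_{t-1}^\top,\dots,X_{t-L}^\top)^\top.$$
Let $\Gamma_k$ be the covariance of $Z_t$ in the $k$th stationary regime. The method learns a quadratic form $Z_t^\top WZ_t$ whose mean jumps at a change point, and then works with this scalar series.

### 2.1 Multiscale detection

A *window* is a pair $(\tau,h)$, with $h$ a power of two and $\tau$ a multiple of $h$, such that the *span* $[\tau-11h,\tau+11h)$ lies in $[1,n]$ and
$$h\ge C_h\{x_h+\log(ep)\},\qquad x_h=3\log\{n/(h\delta)\}.$$
Its central block is $I_5=[\tau-2h,\tau+2h)$. Its outer blocks are, for $i=1,\dots,4$,
$$I_i^-=[\tau-(12-2i)h,\ \tau-(11-2i)h),\qquad I_i^+=[\tau+(11-2i)h,\ \tau+(12-2i)h).$$
Neighbouring blocks are separated by $h$ time points. Write $\widehat\Gamma_i^\pm=h^{-1}\sum_{t\in I_i^\pm}Z_tZ_t^\top$. Each window is processed in four steps, with ties broken by any fixed rule.

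**Step 1 (pilots).** Let $\widehat G$ and $\widehat G_{XY}$ be the averages of $Y_tY_t^\top$ and $X_tY_t^\top$ over $I_1^-$. Set $\widehat A_0=0$ and
$$\widehat A_1\in\arg\min_A\ \frac1h\sum_{t\in I_1^-}\|X_t-AY_t\|^2+\lambda\sqrt{\frac{\log(ep)}h}\,\|A\|_1.$$
Let $\bar m$ be the largest integer in $[1,pL]$ with $\bar m\log(epL/\bar m)\le\alpha h$. Let $\|E\|_\circ$ be the maximum of $u^\top Ev$ over unit vectors $u,v$ with at most $2\bar m$ nonzero entries each. Let $\widehat A_2$ minimize $\|\widehat G_{XY}-A\widehat G\|_\circ$ over matrices $A$ with at most $\bar m$ nonzero rows and $\bar m$ nonzero columns. Put $B_a=(I_p,-\widehat A_a,0)\in\mathbb R^{p\times P}$ for $a=0,1,2$.

**Step 2 (screening).** For each integer $0\le j\le\log_2N$, let $S_{a,j}$ index the $m_j=\lceil N2^{-j}\rceil$ entries of $B_a(\widehat\Gamma_2^+-\widehat\Gamma_2^-)$ that are largest in absolute value.

**Step 3 (estimation).** With $0/0=0$, set
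$$V_{a,j}=\{B_a(\widehat\Gamma_3^+-\widehat\Gamma_3^-)\}_{S_{a,j}},\qquad W_{a,j}=B_a^\top V_{a,j}/\|B_a^\top V_{a,j}\|_F.$$

**Step 4 (validation).** Compute
$$T_{a,j}=\langle W_{a,j},\widehat\Gamma_4^+-\widehat\Gamma_4^-\rangle-b_j,\qquad b_j=\gamma\sqrt{(x_h+j)/h}.$$
The window is *flagged* if $\max_{a,j}T_{a,j}>0$. Let $\widehat W$ be the maximizing $W_{a,j}$, and put $\widehat v=\langle\widehat W,\widehat\Gamma_4^++\widehat\Gamma_4^-\rangle/2$.

> **Algorithm 1 (detection).** Go through the flagged windows in order of increasing $h$. Keep a window if its span is disjoint from all spans kept so far. Output the centres $\widetilde\eta_1<\dots<\widetilde\eta_{\widehat K}$ of the kept windows.

Only $\widehat A_2$ requires a combinatorial search. In the *fast version* it is replaced by an ordinary least squares fit on $I_1^-$. There are at most $2n$ windows, so this version runs in polynomial time.

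### 2.2 Post processing

For a window $(\tau,h)$ and $t\in I_5$, put $\zeta_t=Z_t^\top\widehat WZ_t-\widehat v$. For $\eta\in[\tau-h,\tau+h]$ define
$$\Psi(\eta)=\max\Big\{\max_{\tau-2h\le i\le\eta}\ \sum_{i\le t<\eta}\zeta_t,\ \ \max_{\eta+M\le i\le\tau+2h}\ \sum_{\eta+M\le t<i}(-\zeta_t)\Big\},$$
where empty sums are zero. Let $\widehat\eta(\tau,h)$ minimize $\Psi$.

The $M$ vectors $Z_t$ that straddle a change can produce very large values of $\zeta_t$. The criterion is built so that the proof never needs to bound them.

> **Algorithm 2 (refinement).** Set $\widetilde\eta_0=1$ and $\widetilde\eta_{\widehat K+1}=n+1$. For each $1\le k\le\widehat K$:
> 1. Put $\widetilde\Delta_k=\min\{\widetilde\eta_k-\widetilde\eta_{k-1},\ \widetilde\eta_{k+1}-\widetilde\eta_k\}$.
> 2. Let $h$ be the power of two in $(\widetilde\Delta_k/32,\widetilde\Delta_k/16]$, and let $\tau$ be the multiple of $h$ nearest to $\widetilde\eta_k$.
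> 3. Output $\widehat\eta_k=\widehat\eta(\tau,h)$ if $(\tau,h)$ is a window, and $\widehat\eta_k=\widetilde\eta_k$ otherwise.

## 3 Consistency and optimality of the change point estimators

### 3.1 Assumptions

Put $\ell_k=\log\{en/(\Delta_k\delta)\}$ and $d_k=\max\{1,\|A_{k-1}\|_0\}$ for $k\ge1$. Let $u_k$ be the number of coordinates $i$ such that some $D_k[l]$ has a nonzero entry in row $i$ or column $i$.

**Assumption 1.** Consider Model 1, and let $C_{\rm SNR}$ be a sufficiently large constant.

**a.** (Sparsity.) For each $k\ge1$, the integer $s_k$ satisfies at least one of the following:

- (i) $s_k\ge\|D_k\|_0$ and $\Delta_k\ge C_{\rm SNR}\,d_k\log(1+p/d_k)$;
- (ii) $s_k\ge u_k^2$.

**b.** (Spectral density.) The spectral density $f_k$ of each regime satisfies $\Lambda^{-1}I\preceq2\pi f_k\preceq\Lambda I$.

**c.** (Signal-to-noise ratio.) For each $k\ge1$,
$$\rho_k\ge C_{\rm SNR}\,\psi(s_k,\ell_k)\qquad\text{and}\qquad\Delta_k\ge C_{\rm SNR}\{\ell_k+\log(ep)\}.$$

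Part **a** always holds with $s_k=p^2$, so it only records what structure is available. Part **b** is the condition used by Basu and Michailidis (2015) and WYRW. Part **c** is imposed on each change separately, so short segments with large jumps may coexist with long segments with small jumps.

### 3.2 Consistency of the detection step

**Theorem 1.** *There are tuning constants and a constant $C_{\rm SNR}$, depending only on $\Lambda$ and $L$, such that under Assumption 1*
$$\mathbb P\big\{\widehat K=K\ \text{ and }\ |\widetilde\eta_k-\eta_k|\le\Delta_k/400\text{ for all }k\big\}\ge1-\delta/2.$$
*The same holds for the fast version if the length condition in* **a**(i) *is replaced by*
$$\Delta_k\ge C_{\rm SNR}\min\{d_k\log(ep),\ p\}. \tag{2}$$

### 3.3 The improvement from post processing

The next theorem is the main result.

**Theorem 2.** *In either setting of Theorem 1, there are $c_0,C_\epsilon>0$, depending only on $\Lambda$ and $L$, such that the following holds for all $y_1,\dots,y_K\ge1$. With probability at least $1-\delta-\sum_ke^{-y_k}$, we have $\widehat K=K$ and*
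$$|\widehat\eta_k-\eta_k|\le C_\epsilon\,y_k\Big\{1+\frac{\omega_{c_0}(\rho_k,s_k)}{\kappa_k^2}\Big\}\qquad\text{for all }k.$$

For example, $y_k=\ell_k$ gives $\sum_ke^{-y_k}\le\delta$. By (10) below, it also gives $|\widehat\eta_k-\eta_k|/\Delta_k\le C/C_{\rm SNR}$. The estimators are therefore consistent whenever Assumption 1 holds with $C_{\rm SNR}\to\infty$ and $\delta\to0$.

**Corollary 3.** *Suppose that Model 1 and Assumption 1***b** *hold, with $K\ge1$, $\kappa\le1$ and $\|A_k[l]\|_0\le d_0$ for all $k,l$. Put $\ell=\log\{en/(\Delta\delta)\}$.*

*(a) If $\Delta\kappa^2\ge C\psi(d_0,\ell)$, then with probability at least $1-2\delta$,*
$$\widehat K=K\qquad\text{and}\qquad\max_k|\widehat\eta_k-\eta_k|\le C\,\frac{\log(eK/\delta)}{\kappa^2}\,\omega_c(\Delta\kappa^2,d_0).$$

*(b) If $\Delta\kappa^2\ge C\{d_0\log(ep)+\ell\}$, then with the same probability the fast version satisfies*
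$$\widehat K=K\qquad\text{and}\qquad\max_k|\widehat\eta_k-\eta_k|\le C\,\frac{\log(eK/\delta)}{\kappa^2}.$$

*Proof.* Take $s_k=2Ld_0$ and $y_k=\log(eK/\delta)$. The function $\psi$ increases in both arguments, $\psi(2Ld_0,\ell)\le2L\psi(d_0,\ell)$, and $\omega_c$ decreases in $\rho$. The length conditions follow from $\Delta\ge\Delta\kappa^2$ and
$$\psi(d_0,\ell)\ge d_0\log(1+p/d_0)+\ell\ge\log(1+p)+\ell.$$
This proves (a) with $c=c_0/(2L)$. For (b), note that $\psi(d_0,\ell)\le d_0\log p+2\ell$, that (2) holds, and that $\omega_c\le2$. ∎

We compare these results with earlier guarantees.

- **WYRW.** Take $\delta\asymp(n\vee p)^{-1}$, which is their confidence level. Corollary 3(b) replaces the right side of (1) by $d_0\log(ep)+\log n$. It improves the error in their main theorem by a factor $Kd_0^2$, and their refined error by a factor $d_0$. At fixed confidence, $\log(n\vee p)$ is further reduced to $\log(eK)$. Their refined rate is therefore not minimax optimal.
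- **Later VAR results.** The detector of Cho, Maeng, Eckley and Fearnhead (2024) uses the entrywise maximum norm, so it does not accumulate signal over entries. Their noise model is more general than ours. For one change between rank-$r$ matrices, in a model whose recursion continues through the change, Enikeeva et al. (2023) obtain a testing upper bound of order $rp$ and, when $p\lesssim\sqrt n$, a lower bound of order $p$. In Model 1 with $\Delta\asymp n$, our threshold is at most of order $p$ for every rank.
- **Regression.** The $\kappa^{-2}$ rate of Xu et al. (2024) is for sparse coefficients and bounded $K$. Cho and Li (2025) treat one change in independent data, and their detection bounds match up to a logarithmic factor in the sparse regime. Our threshold has no logarithmic gap and allows unbounded $K$.

### 3.4 Lower bounds

Let $\mathcal P_K$ be the set of laws in Model 1 with the following properties: $L=1$ and $\Omega=I$; Assumption 1**b** holds with $\Lambda=2$; there are exactly $K$ changes, each of size $\kappa$; every segment has length at least $\Delta$; and every $A_k$ and $D_k$ has at most $s$ nonzero entries.

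**Theorem 4.** *There are absolute constants $c,C_0>0$ with the following property. Let $p\ge2$, $1\le s\le p^2$ and $\Delta\ge1$ be integers, let $0<\kappa\le1/4$, and put $\rho=\Delta\kappa^2$.*

*(a) If $n\ge3\Delta$ and $\rho\le c\,\psi(s,\log(en/\Delta))$, then every estimator satisfies*
$$\sup_{\mathbb P\in\mathcal P_0\cup\mathcal P_2}\mathbb P\big\{\widehat K\ne K\ \text{ or }\ |\widehat\eta_k-\eta_k|\ge\Delta/2\text{ for some }k\big\}\ge\tfrac14.$$

*(b) If $K\ge1$ and $n\ge2(K+1)\Delta$, then every estimator, even one that knows $K$, satisfies*
$$\sup_{\mathbb P\in\mathcal P_K}\mathbb P\Big[\max_k|\widehat\eta_k-\eta_k|\ge c\min\Big\{\Delta,\ \frac{\log(eK)}{\kappa^2}\,\omega_{C_0}(\rho,s)\Big\}\Big]\ge\tfrac14.$$

At fixed $\delta$, part (a) matches the condition of Corollary 3(a) up to a constant. Above that threshold, and for $n\ge2(K+1)\Delta$, the minimax error is as follows.

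| Range of $\rho=\Delta\kappa^2$ | Order of $\max_k\lvert\widehat\eta_k-\eta_k\rvert$ |
|---|---|
| $\rho\le d_0$ | $p^2\log(eK)/(\Delta\kappa^4)$ |
| $d_0<\rho<Cd_0\log(ep^2/d_0)$ | $\omega_c(\rho,d_0)\log(eK)/\kappa^2$ |
| $\rho\ge Cd_0\log(ep^2/d_0)$ | $\log(eK)/\kappa^2$ |

The first and last rows are sharp up to constant factors. In the middle row the two bounds have different constants in the exponent, so they match only after $\rho$ is multiplied by a constant.

The constructions for (a), and for (b) with $K=1$, have a single nonzero coefficient matrix. These bounds therefore also hold under the common-support assumption of WYRW.

## 4 Sketch of the proofs

### Theorems 1 and 2

Call a window *null* if its span contains no change point. Call it *aligned with* $\eta_k$ if
$$|\tau-\eta_k|\le h\qquad\text{and}\qquad10^{-4}\Delta_k\le h\le\Delta_k/12. \tag{3}$$
For a given window, let $\mathbb Q$ be the law under which the nine blocks of vectors $Z_t$ are independent and keep their true marginal laws. The gaps between the blocks make $\mathbb Q$ close to the true law. Write $\omega_k=\omega_{c_0}(\rho_k,s_k)$. Both theorems follow from one proposition.

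**Proposition 5.** *In either setting of Theorem 1, the following hold.*

*(i) A null window is flagged with $\mathbb Q$-probability at most $10e^{-x_h}$.*

*(ii) With $\mathbb Q$-probability at least $1-19e^{-x_h}$, a window aligned with $\eta_k$ is flagged and satisfies*
$$\widehat\theta:=\langle\widehat W,\Gamma_k-\Gamma_{k-1}\rangle\ge\frac{c\kappa_k}{\sqrt{\omega_k}},\qquad\Big|\widehat v-\tfrac12\langle\widehat W,\Gamma_k+\Gamma_{k-1}\rangle\Big|\le\frac{\widehat\theta}4. \tag{4}$$

Part (ii) rests on three facts.

1. For one of the pilots, some $O(s_k)$ entries of $B_a(\Gamma_k-\Gamma_{k-1})$ have joint norm of order $\kappa_k$. In case **a**(i), the pilot needs only constant accuracy, however small $\kappa_k$ is. In case **a**(ii), the zero pilot works, by a spectral factorization of the affected coordinates.
2. Screening keeps a constant fraction of this signal with $m\lesssim\rho_k+p^2e^{-c_0\rho_k/s_k}$ entries.
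3. Estimating $m$ entries on fresh data reduces the jump of the normalized quadratic form by a factor of order at most $(1+m/\rho_k)^{1/2}\lesssim\omega_k^{1/2}$.

Localization is then a scalar problem with a jump of order $\kappa_k/\sqrt{\omega_k}$.

### Theorem 4

We embed a regression with a random sparse coefficient matrix in a VAR(1) process. The information gained by extending a segment by one observation is controlled by the overlap of two independent posterior draws of that matrix. A single bound on this overlap gives both parts of the theorem.

## 5 Conclusions

For piecewise stationary Gaussian VAR processes we have found the detection threshold at every sparsity level, and the localization rate up to the constant in its exponent. Three questions remain. We do not know whether the search defining $\widehat A_2$ can be avoided for $d_0$ just below $p$. We do not claim that $u_k^2$ is the optimal effective sparsity when the matrices are dense, the segments are short and $u_k$ grows. Finally, the proofs use Gaussian noise and independent segments, and it would be useful to relax both. The constants are not optimized, and we report no numerical experiments.

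# Appendix

The constants are fixed in this order: $M$ and $\epsilon_0$ (Lemma 10), $\lambda$ and $\alpha$ (Lemma 12), $\gamma$, $C_h$, $c_0$, and finally $C_{\rm SNR}$. No other constant depends on $C_{\rm SNR}$. Lemmas 8–12 are proved in Appendix D.

## A Proof of Theorem 1

The observations used by different blocks of a window are separated by at least $h-M\ge h/2$ time points. Applying Lemma 9 at each of the eight gaps gives, for $C_h$ large,
$$d_{\rm TV}(\text{true law of the blocks},\ \mathbb Q)\le C\sqrt p\,R^{-h/2}\le e^{-x_h}. \tag{5}$$
There are at most $n/h$ windows of scale $h$, and $h\le n/22$. Hence
$$\sum_{\text{windows}}e^{-x_h}\le\delta\sum_h(h/n)^2\le\delta/363. \tag{6}$$

Suppose that a power of two $h$ and a multiple $\tau$ of $h$ satisfy (3). Then the span lies in $[\eta_{k-1},\eta_{k+1})$, and $x_h\le28\ell_k$. By Assumption 1**c**, $(\tau,h)$ is a window. Its left outer blocks use only segment $k-1$, and its right outer blocks use only segment $k$.

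**Lemma 6.** *For a window aligned with $\eta_k$, with $\mathbb Q$-probability at least $1-9e^{-x_h}$, some pair $(a,j)$ satisfies*
$$\langle W_{a,j},\Gamma_k-\Gamma_{k-1}\rangle\ge c\kappa_k/\sqrt{\omega_k}\ge4b_j.$$

*Proof.* Drop the index $k$ from $\kappa_k,\rho_k,s_k,\ell_k,\omega_k$, and write $x=x_h$. We use throughout that $h\kappa^2\ge10^{-4}\rho$, $x\le h$ and $x\le28\rho/C_{\rm SNR}$.

**Step 1.** In case **a**(ii) take $a=0$. In case **a**(i) take $a=2$. For the fast version under (2), take $a=1$ if $d_k\log(ep)\le p$, and $a=2$ otherwise. When $a\ne0$, Lemma 12 gives $\|\widehat A_a-A_{k-1}\|_{\rm op}\le\epsilon_0$ with probability at least $1-e^{-x}$. Condition on such a pilot.

Write $B=B_a$ and $\mu=B(\Gamma_k-\Gamma_{k-1})$. By Lemmas 8 and 10 there is a set $S^*$ such that
$$\|B\|_{\rm op}\le C,\qquad\|\mu\|_F\le C\kappa,\qquad|S^*|\le(M+1)s,\qquad\|\mu_{S^*}\|_F\ge c_*\kappa. \tag{7}$$

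Let $c_1$ be a small constant and put $c_0=c_1\log2$. Let $j\ge0$ be the largest integer with $j\le c_1\rho/s$ and $N2^{-j}\ge\rho$. If $N<\rho$, take $j=0$. By maximality, $m=m_j$ satisfies
$$m\le4\max\{\rho,\ Ne^{-c_0\rho/s}\}\le C\rho\omega. \tag{8}$$
Write $S=S_{a,j}$ and $B(\widehat\Gamma_i^+-\widehat\Gamma_i^-)=\mu+E_i$ for $i=2,3$.

**Step 2.** We claim that, with probability at least $1-4e^{-x}$,
$$\|\mu_S\|_F\ge c_*\kappa/2. \tag{9}$$
If $j=0$, then $S$ contains all entries and there is nothing to prove. If $j\ge1$, then $m\ge\rho\ge x$ and $s(j+1)\le2c_1\rho$.

Every entry of $\mu+E_2$ outside $S$ has absolute value at most $\|\mu+E_2\|_{(m)}/\sqrt m$. Therefore
$$\|\mu_{S^*\setminus S}\|_F\le\|(E_2)_{S^*}\|_F+\sqrt{|S^*|/m}\,\big(\|\mu\|_F+\|E_2\|_{(m)}\big).$$
Apply Lemma 11(b) and (c) to both blocks $I_2^\pm$, and use $\log(eN/m)\le j+1$. With probability at least $1-4e^{-x}$, the right side is at most
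$$C\sqrt{\frac{s+x}h}+C\kappa\sqrt{\frac sm}+C\sqrt{\frac{s(j+1)}h}\le C\kappa\big(\sqrt{c_1}+C_{\rm SNR}^{-1/2}\big).$$
This is at most $c_*\kappa/2$ when $c_1$ is small and $C_{\rm SNR}$ is large. Together with (7), it proves (9).

**Step 3.** Condition also on a set $S$ satisfying (9), and write $V=V_{a,j}=\mu_S+(E_3)_S$. Apply Lemma 11(a) and (b) to both blocks $I_3^\pm$. With probability at least $1-4e^{-x}$,
$$\langle V,\mu\rangle\ge\|\mu_S\|_F\big(\|\mu_S\|_F-C\sqrt{x/h}\big)\ge c\kappa^2,$$
$$\|V\|_F\le C\kappa+C\sqrt{(m+x)/h}\le C\kappa\sqrt\omega.$$
The last inequality uses (8). Hence
$$\langle W_{a,j},\Gamma_k-\Gamma_{k-1}\rangle=\langle V,\mu\rangle/\|B^\top V\|_F\ge c\kappa/\sqrt\omega.$$

**Step 4.** For $C_{\rm SNR}$ large, the remaining inequality $c\kappa/\sqrt\omega\ge4b_j$ follows from
$$\rho/\omega\ge c\,C_{\rm SNR}(\ell+j). \tag{10}$$
To prove (10), put $\nu=c_0\rho/s$, so that $\rho/\omega\ge\frac12\min\{\rho,\ \rho^2e^\nu/p^2\}$. The first term in the minimum is large enough, because $\rho\ge C_{\rm SNR}\{\ell+\log(1+p)\}$ and $j\le\log_2N$.

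For the second term, assume $c_0C_{\rm SNR}\ge4$. Assumption 1**c** and Bernoulli's inequality give
$$\frac\nu4e^{\nu/4}\ge e^{\nu/4}-1\ge\Big(1+\frac{p\sqrt\ell}s\Big)^{c_0C_{\rm SNR}/4}-1\ge\frac{c_0C_{\rm SNR}}4\cdot\frac{p\sqrt\ell}s.$$
Thus $\rho e^{\nu/4}\ge C_{\rm SNR}\,p\sqrt\ell$. Since $j\le2\nu$ and $\ell\ge1$,
$$\rho^2e^\nu/p^2\ge C_{\rm SNR}^2\,\ell e^{\nu/2}\ge C_{\rm SNR}^2(\ell+j/4).\qquad∎$$

*Proof of Proposition 5.* In a null or aligned window, each of $I_4^\pm$ uses a single segment. Let $\Gamma^\pm$ be the corresponding covariances. Under $\mathbb Q$, the matrices $W_{a,j}$ are independent of these two blocks. Also $\|W_{a,j}\|_F\le1$ and $x_h+j\le Ch$. By Lemma 11(a), for $\gamma$ large,
$$|\langle W_{a,j},\widehat\Gamma_4^\pm-\Gamma^\pm\rangle|\le b_j/6\qquad\text{for all }a,j\text{ and both signs}, \tag{11}$$
except with probability $6\sum_{j\ge0}e^{-x_h-j}\le10e^{-x_h}$.

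Put $\theta_{a,j}=\langle W_{a,j},\Gamma^+-\Gamma^-\rangle$. On the event (11),
$$\theta_{a,j}-\tfrac43b_j\le T_{a,j}\le\theta_{a,j}-\tfrac23b_j.$$
In a null window every $\theta_{a,j}$ is zero, which proves (i).

In an aligned window, the pair in Lemma 6 has $T_{a,j}\ge\frac23\theta_{a,j}>0$, so the window is flagged. If $\widehat\jmath$ is the selected index, then $\widehat\theta\ge\frac23\theta_{a,j}+\frac23b_{\widehat\jmath}$. This gives the first inequality in (4). It also gives $b_{\widehat\jmath}/6\le\widehat\theta/4$, which with (11) gives the second. ∎

*Proof of Theorem 1.* By Proposition 5, (5) and (6), with probability at least $1-20\delta/363$ no null window is flagged and every aligned window is flagged. We work on this event. The kept spans are disjoint and each contains a change point, so $\widehat K\le K$.

For each $k$ there is an aligned window with $h<2\cdot10^{-4}\Delta_k$, and its span contains $\eta_k$. Either it is kept, or its span meets that of a kept window of scale at most $h$. In both cases, some kept span of scale at most $h$ lies within $44h<\Delta_k$ of $\eta_k$. The only change point this span can contain is $\eta_k$. It therefore contains $\eta_k$, and its centre is within $11h\le\Delta_k/400$ of $\eta_k$. Distinct $k$ give distinct spans, so $\widehat K=K$. ∎

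## B Proof of Theorem 2

**Step 1.** On the event of Theorem 1, $|\widetilde\Delta_k/\Delta_k-1|\le1/200$. The pair chosen by Algorithm 2 thus satisfies $\Delta_k/33\le h\le\Delta_k/12$ and $|\tau-\eta_k|\le h/2+\Delta_k/400\le h$. It is aligned with $\eta_k$. At most 30 windows are aligned with $\eta_k$, since (3) allows at most ten scales and three centres for each. We bound the error of $\widehat\eta(\tau,h)$ for each of these fixed windows.

**Step 2.** Work under $\mathbb Q$, and condition on outer blocks for which (4) holds. The central block keeps its true law. Put $\vartheta=\min\{\widehat\theta,1\}$. By (4),
$$\mathbb E\zeta_t\le-\vartheta/4\quad(t<\eta_k),\qquad\mathbb E\zeta_t\ge\vartheta/4\quad(t\ge\eta_k+M).$$
Define
$$\mathcal R=\max_J\Big\{\Big|\sum_{t\in J}(\zeta_t-\mathbb E\zeta_t)\Big|-\frac{\vartheta|J|}8\Big\},$$
where $J$ ranges over the possibly empty subintervals of $I_5$ of the form $[i,\eta_k)$ or $[\eta_k+M,i)$. Then $\Psi(\eta_k)\le\mathcal R$.

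If $\eta>\eta_k+M$, use the interval $[\eta_k+M,\eta)$ in the first maximum defining $\Psi(\eta)$. If $\eta<\eta_k-M$, use $[\eta+M,\eta_k)$ in the second. In both cases
$$\Psi(\eta)\ge(|\eta-\eta_k|-M)\,\vartheta/8-\mathcal R.$$
Since $\widehat\eta(\tau,h)$ minimizes $\Psi$,
$$|\widehat\eta(\tau,h)-\eta_k|\le M+16\mathcal R/\vartheta. \tag{12}$$

**Step 3.** Let $y\ge1$ and $r=\lceil C'y/\vartheta^2\rceil$, with $C'$ large. Apply Lemma 11(a) on both sides of the change. For each $i\ge0$, except with probability $2e^{-y-i}$, all sums in $\mathcal R$ with $|J|\le2^ir$ are bounded in absolute value by
$$C\big\{\sqrt{2^ir(y+i)}+y+i\big\}\le\vartheta2^ir/16.$$
Here we used $y+i\le2^iy$.

Suppose that this holds for all $i$. Intervals with $2^{i-1}r<|J|\le2^ir$ and $i\ge1$ then contribute negative values to $\mathcal R$, so $\mathcal R\le\vartheta r/16$. By (12), except with probability $4e^{-y}$,
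$$|\widehat\eta(\tau,h)-\eta_k|\le M+r\le Cy(1+\omega_k/\kappa_k^2).$$

**Step 4.** By Proposition 5 and (5), this bound fails under the true law with probability at most $4e^{-y}+20e^{-x_h}$. Take $y=y_k+5$, so that $30\cdot4e^{-y}\le e^{-y_k}$. No window is aligned with two change points. Summing over windows with (6), and adding the failure probability in Theorem 1, completes the proof. ∎

## C Proof of Theorem 4

All constants in this section are absolute. Put
$$q=\lfloor p/2\rfloor,\qquad s'=\min\{s,q^2\},\qquad b=\lfloor q^2/s'\rfloor,\qquad a=\kappa/\sqrt{s'}.$$
Then $q\ge p/3$, $s'\ge s/9$ and $s'b\ge q^2/2$.

Fix $s'$ disjoint sets of $b$ entries of a $q\times q$ matrix, called cells. Draw a matrix $D$ by choosing, independently in each cell, one uniformly random entry and setting it to $\pm a$ with a fair sign. All other entries are zero. Then $\|D\|_F=\kappa$ and $\|D\|_0\le s$.

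Let $z_t,e_t$ be independent $\mathcal N(0,I_q)$ vectors. Let $Q_i$ be the law, averaged over $D$, of the pairs $(z_t,y_t)_{t\le3\Delta}$, where $y_t=\mathbf 1\{t\le i\}Dz_t+e_t$.

**Lemma 7.** *Put $w=(\rho/p)e^{162\rho/s}$. If $i,r\ge0$ and $i+r\le3\Delta$, then*
$$\mathrm{KL}(Q_{i+r}\,\|\,Q_i)\le\frac r\Delta\min\{\rho/2,\ C(w^2+w)\}.$$

*Proof.* **Step 1.** Let $\mathcal F_j$ be generated by $j$ pairs from the model $y_t=Dz_t+e_t$. By the chain rule, the divergence equals $\sum_{j=i}^{i+r-1}\mathcal K_j$, where $\mathcal K_j$ is the expected divergence between the law of the next pair given $\mathcal F_j$ and $\mathcal N(0,I_{2q})$. Convexity gives $\mathcal K_j\le\kappa^2/2$, which proves the first bound.

Let $D,D'$ be independent draws from the posterior given $\mathcal F_j$. Bounding the divergence by the $\chi^2$ divergence gives
$$\mathcal K_j\le\mathbb E\exp\langle Dz,D'z\rangle-1=\mathbb E\det(I-D^\top D'-D'^\top D)^{-1/2}-1,$$
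where $z$ is an independent standard Gaussian vector. Use $-\log(1-u)\le u+u^2$ for $|u|\le1/2$, then $e^u-1\le u+u^2$ for $|u|\le1$. Since $\kappa\le1/4$, this gives
$$\mathcal K_j\le\mathbb E\langle D,D'\rangle+2\,\mathbb E\langle D,D'\rangle^2+3\,\mathbb E\|D^\top D'\|_F^2. \tag{13}$$

**Step 2.** For a function $g$ of $D$, define the seminorm $\|g\|_*=\|\mathbb E(g\mid\mathcal F_j)\|_{L^2}$. We claim that if $g$ depends on at most two cells, then
$$\|g\|_*^2\le(\mathbb Eg)^2+v\,(\mathbb E|g|)^2,\qquad v=4(e^{18\rho/s'}-1). \tag{14}$$

Put $g_0=g-\mathbb Eg$, so that $\|g\|_*^2=(\mathbb Eg)^2+\|g_0\|_*^2$. Revealing the other cells can only increase $\|g_0\|_*$. After subtracting their contribution, we observe a regression whose coefficient $G$ is the restriction of $D$ to the chosen cells, with $\|G\|_F^2\le2a^2$.

Its likelihood ratio against the pure-noise law is
$$\mathcal L_G=\exp\sum_{t\le j}\big(\langle y_t,Gz_t\rangle-\tfrac12\|Gz_t\|^2\big).$$
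Since $\mathbb EG=0$, Jensen's inequality gives $\mathbb E_G\mathcal L_G\ge e^{-V}$, where $V=\frac12\sum_{t\le j}\mathbb E_G\|Gz_t\|^2$. Let $\mathbb E_0$ denote expectation under pure noise, and let $G,G'$ be independent prior draws. Integrating over the $y_t$ and using $\mathbb Eg_0=0$, we get
$$\|g_0\|_*^2\le\mathbb E_0\frac{(\mathbb E_G\,g_0\mathcal L_G)^2}{\mathbb E_G\mathcal L_G}\le\mathbb E\Big[g_0(G)g_0(G')\,e^V\Big(e^{\sum_t\langle Gz_t,G'z_t\rangle}-1\Big)\Big].$$

We have $e^V|e^u-1|\le e^{V+|u|}-1$. Moreover, $V+|\sum_t\langle Gz_t,G'z_t\rangle|\le\sum_tz_t^\top Hz_t$, where
$$H=\tfrac12\big(G^\top G+G'^\top G'+\mathbb E\,G^\top G\big)\succeq0,\qquad\operatorname{tr}H\le3a^2\le\tfrac14.$$
For such a matrix, $\mathbb E_z\exp(z^\top Hz)\le\exp(2\operatorname{tr}H)$. Thus $\|g_0\|_*^2\le(\mathbb E|g_0|)^2(e^{6ja^2}-1)$. Since $j\le3\Delta$ and $\mathbb E|g_0|\le2\mathbb E|g|$, this proves (14).

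**Step 3.** Put $\beta=a^2/b\le2\kappa^2/q^2$. For distinct entries $e,e'$, (14) gives
$$\|D_e\|_*^2\le v\beta/b,\qquad\|D_e^2\|_*^2\le(1+v)\beta^2,\qquad\|D_eD_{e'}\|_*^2\le v\beta^2/b^2.$$
Therefore $\mathbb E\langle D,D'\rangle=\sum_e\|D_e\|_*^2\le2v\kappa^2/b$. The other two terms of (13) are
$$\mathbb E\langle D,D'\rangle^2=\sum_{e,e'}\|D_eD_{e'}\|_*^2,\qquad\mathbb E\|D^\top D'\|_F^2=\sum_{m,m'}\Big\|\sum_lD_{ml}D_{m'l}\Big\|_*^2.$$
Using the triangle inequality in the second, each is at most
$$q^3(1+v)\beta^2+q^4v\beta^2/b^2\le4\kappa^4\{(1+v)/q+v/b^2\}.$$
Hence $\mathcal K_j\le C\kappa^2\{v/b+(1+v)/q\}$. Finally,
$$v/b\le C(\rho/p^2)e^{162\rho/s},\qquad1+v\le4e^{162\rho/s}.$$
So $\Delta\mathcal K_j\le C(w^2+w)$. ∎

*Proof of Theorem 4.* **Embedding.** Consider pairs $(z_t,y_t)_{t\le n+1}$. On each *active* segment let $y_t=Dz_t+e_t$, with an independent draw of $D$ for each such segment. Elsewhere let $y_t=e_t$. Let $\mathcal T$ be a fixed set that contains the first point of every active segment and no other point of an active segment.

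Define $X_t=(y_t^\top,z_{t+1}^\top)^\top$, but replace $z_{t+1}$ in this vector by fresh Gaussian noise when $t+1\in\mathcal T$. If $p$ is odd, append an independent noise coordinate.

Given the matrices $D$, the segments are independent. Inactive segments are white noise. Active segments are stationary VAR(1) processes with $A=\begin{pmatrix}0&D\\0&0\end{pmatrix}$. Since $(I-zA)^{-1}=I+zA$ and $\|A\|_{\rm op}\le1/4$, Assumption 1**b** holds with $\Lambda=2$.

In each construction below, $\mathcal T$ is the same for all hypotheses. Passing from the pairs to $(X_t)$ therefore does not increase divergences.

**Reduction to testing.** Let $\mathbb P_0,\dots,\mathbb P_J$ be mixtures over $D$ of laws in the class. Let $\mathcal E_0,\dots,\mathcal E_J$ be disjoint events, on which the estimator succeeds under the respective hypotheses. If $\mathbb P_j(\mathcal E_j)>3/4$ for all $j$, then some $j\ge1$ has $\mathbb P_0(\mathcal E_j)<1/(4J)$. Data processing gives
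$$\mathrm{KL}(\mathbb P_j\|\mathbb P_0)\ge\tfrac34\log(4J)-\log2>\tfrac13\log(eJ).$$
It thus suffices to show that $\mathrm{KL}(\mathbb P_j\|\mathbb P_0)\le\frac13\log(eJ)$ for all $j$.

**Part (a).** Put $J=\lfloor n/\Delta\rfloor-2$ and $\ell=\log(en/\Delta)\le3\log(eJ)$. Under $\mathbb P_0$ no segment is active. Under $\mathbb P_j$ only $[1+j\Delta,\ 1+(j+1)\Delta)$ is active. Take $\mathcal T=\{1+j\Delta:1\le j\le J\}$. The success events in (a) are disjoint, and each divergence is at most $\mathrm{KL}(Q_\Delta\|Q_0)$.

If $\rho\le2c\ell$, Lemma 7 bounds this divergence by $c\ell$. Otherwise $\rho\le2cs\log(1+p\sqrt\ell/s)$. With $u=162\rho/s$ and $648c\le1$,
$$ue^u\le e^{2u}-1\le(1+p\sqrt\ell/s)^{648c}-1\le648c\,p\sqrt\ell/s.$$
Thus $w\le4c\sqrt\ell$, and the divergence is at most $Cc\ell$. In both cases it is at most $\ell/9$ when $c$ is small.

**Part (b).** Under $\mathbb P_0$ let $\eta_k=1+2k\Delta$ for $0\le k\le K$. Let the segments of even index be active, and let $\mathcal T$ consist of their first points. Put $J=\lceil K/2\rceil$, $C_0=324$ and $\omega=\omega_{C_0}(\rho,s)=1+\rho/w^2$. Under $\mathbb P_j$, move $\eta_{2j-1}$ to the right by
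$$r=\max\Big\{1,\ \Big\lfloor c'\min\{\Delta,\ \omega\log(eK)/\kappa^2\}\Big\rfloor\Big\},$$
where $c'\le1$ is a small constant. All segments still have length at least $\Delta$. Each divergence is at most $\mathrm{KL}(Q_{2\Delta+r}\|Q_{2\Delta})$.

If $r=1$, this is at most $\kappa^2/2<1/3$. Otherwise use $w\le w^2+1$ and $\min\{\rho,w^2\}\le2\rho/\omega$ in Lemma 7. The divergence is then at most
$$C\,\frac r\Delta\Big(1+\frac\rho\omega\Big)\le Cc'\log(eK)\le\tfrac13\log(eJ)$$
for $c'$ small. The events that the maximal error is below $r/2$ are disjoint across the hypotheses. This proves (b) with $c\le c'/4$. ∎

## D Technical lemmas

Assumption 1**b** is in force throughout. It implies that the covariance matrix of any finite stretch of a stationary regime has eigenvalues in $[\Lambda^{-1},\Lambda]$. Write $\Sigma_k(j)=\mathbb EX_tX_{t-j}^\top$ in regime $k$, and
$$\mathcal A_k(z)=I-\sum_lA_k[l]z^l,\qquad H_k=\mathcal A_k^{-1},\qquad F_k(z)=H_k(z)\,\Omega\,H_k(1/z)^\top=\sum_{j\in\mathbb Z}\Sigma_k(j)z^j.$$
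On the unit circle $F_k$ is $2\pi$ times the spectral density. With $D_k(z)=\sum_lD_k[l]z^l$,
$$H_k-H_{k-1}=H_k\,D_k(z)\,H_{k-1}. \tag{15}$$

**Lemma 8.** *For $|z|\le1$, the operator norms of $\mathcal A_k(z)$ and $H_k(z)$ are at most $\Lambda$, as are those of their Taylor coefficients. There are $R>1$ and $C$, depending only on $\Lambda$ and $L$, such that*
$$\|\Sigma_k(j)\|_{\rm op}\le CR^{-|j|},\qquad\|\Sigma_k(j)-\Sigma_{k-1}(j)\|_F\le C\kappa_kR^{-|j|}.$$

*Proof.* We have $\Omega\preceq\Sigma_k(0)\preceq\Lambda I$. Also
$$\Omega=\oint\mathcal A_kF_k\mathcal A_k^*\succeq\Lambda^{-1}\oint\mathcal A_k\mathcal A_k^*\succeq\Lambda^{-1}I.$$
The identities $F_k=H_k\Omega H_k^*$ and $\Omega=\mathcal A_kF_k\mathcal A_k^*$ now bound both operator norms by $\Lambda$ on the circle. The maximum principle and Cauchy's formula give the first assertion.

Choose $R$ with $L\Lambda(R^L-1)=1/(2\Lambda)$. For $1\le|z|\le R$ we have $\|\mathcal A_k(z)-\mathcal A_k(z/|z|)\|_{\rm op}\le1/(2\Lambda)$, so $\|H_k(z)\|_{\rm op}\le2\Lambda$. On the annulus $R^{-1}\le|z|\le R$, this and (15) give $\|F_k\|_{\rm op}\le C$ and $\|F_k-F_{k-1}\|_F\le C\kappa_k$. Cauchy's estimate for Laurent coefficients completes the proof. ∎

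**Lemma 9.** *In Model 1, the joint law of $(X_i)_{i\le t}$ and $(X_i)_{i>t+g}$ is within total variation distance $C\sqrt p\,R^{-g}$ of the product of its marginals.*

*Proof.* The segments are independent, and at most one of them meets both index sets. It therefore suffices to treat a stationary process.

By the Markov property, the mutual information equals that between $(X_{t-L+1},\dots,X_t)$ and $(X_{t+g+1},\dots,X_{t+g+L})$. This is $-\frac12\sum_{i\le pL}\log(1-r_i^2)$, where the canonical correlations satisfy $r_i\le CR^{-g}$ by Lemma 8.

If $CR^{-g}\le1/2$, the mutual information is at most $CpR^{-2g}$, and Pinsker's inequality applies. Otherwise the claim is trivial after enlarging the constant. ∎

**Lemma 10.** *There are $M\ge L$, $\epsilon_0\in(0,1]$ and $c_*>0$, depending only on $\Lambda$ and $L$, with the following property. Let $\mu=(I_p,-\widehat A,0)(\Gamma_k-\Gamma_{k-1})$.*

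*(a) If $\|\widehat A-A_{k-1}\|_{\rm op}\le\epsilon_0$, then $\|\mu_{S^*}\|_F\ge c_*\kappa_k$ for a set $S^*$ of size $\|D_k\|_0$.*

*(b) If $\widehat A=0$, then $\|\mu_{S^*}\|_F\ge c_*\kappa_k$ for a set $S^*$ of size $(M+1)u_k^2$.*

*Proof.* Label the two regimes 0 and 1, and drop the index $k$.

(a) Let $G_i$ be the covariance of $Y_t$ in regime $i$. By the Yule–Walker equations, the columns of $\mu$ corresponding to $Y_t$ form the matrix
$$\mu'=DG_1+(A_0-\widehat A)(G_1-G_0).$$
Lemma 8 gives $\|G_1-G_0\|_F\le C\kappa$. For $\epsilon_0$ small,
$$\langle D,\mu'\rangle\ge\kappa^2/\Lambda-C\epsilon_0\kappa^2\ge\kappa^2/(2\Lambda).$$
Take $S^*$ to be the support of $D$ within these columns, and apply the Cauchy–Schwarz inequality.

(b) Let $\Pi\in\mathbb R^{u\times p}$ select the $u$ coordinates involved in the change. Then $D(z)=\Pi^\top\bar D(z)\Pi$ for a $u\times u$ matrix polynomial $\bar D$. By (15),
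$$\Pi H_1=T\,\Pi H_0,\qquad T=I+\Pi H_1\Pi^\top\bar D.$$
The function $T$ is analytic on the closed unit disc, and $T(0)=I$. It is invertible there because $\Pi H_1$ has full row rank. The matrices $g_i=\Pi F_i\Pi^\top$ have eigenvalues in $[\Lambda^{-1},\Lambda]$ on the circle, and $g_1=Tg_0T^*$.

We use the spectral factorization theorem (Rozanov, 1967, Chapter I, §10): a rational matrix function that is finite and Hermitian positive definite on the unit circle equals $\Phi\Phi^*$ there, with $\Phi$ and $\Phi^{-1}$ analytic on the closed disc.

Factor $g_0=\Phi\Phi^*$ and set $\Theta=\Phi^{-1}T\Phi$. On the circle,
$$\|\Theta\|_F^2=\operatorname{tr}(g_0^{-1}g_1),\qquad\|\Theta^{-1}\|_F^2=\operatorname{tr}(g_1^{-1}g_0).$$
Both $\Theta$ and $\Theta^{-1}$ are analytic on the disc and equal $I$ at zero. Parseval's identity gives $\oint\|\Theta\|_F^2=u+\oint\|\Theta-I\|_F^2$ and $\oint\|\Theta^{-1}\|_F^2\ge u$. Consequently,
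$$\begin{aligned}\oint\|\Theta-I\|_F^2&\le\oint\operatorname{tr}(g_0^{-1}g_1+g_1^{-1}g_0-2I)\\&=\oint\|g_0^{-1/2}(g_1-g_0)g_1^{-1/2}\|_F^2\le\Lambda^2\oint\|g_1-g_0\|_F^2.\end{aligned}$$
Also $\|T-I\|_F\le\Lambda\|\Theta-I\|_F$ on the circle.

Let $T_l$ be the Taylor coefficients of $T$. Since $H_1(0)=I$, Lemma 8 gives
$$\|D[l]\|_F\le\|T_l\|_F+\Lambda\sum_{i<l}\|D[i]\|_F,\qquad1\le l\le L.$$
By induction on $l$, $\kappa^2\le C\oint\|T-I\|_F^2$. Combining these bounds yields
$$\sum_{j\in\mathbb Z}\|\Pi\{\Sigma_1(j)-\Sigma_0(j)\}\Pi^\top\|_F^2=\oint\|g_1-g_0\|_F^2\ge c\kappa^2.$$

By Lemma 8, the lags $|j|>M$ contribute at most $CR^{-2M}\kappa^2$. Choose $M$ so that this is at most $c\kappa^2/2$. Lags $j$ and $-j$ contribute equally, so the lags $0,\dots,M$ contribute at least $c\kappa^2/4$. These $(M+1)u^2$ numbers are entries of $\mu$, because $\widehat A=0$. ∎

**Lemma 11.** *Let $Z_1,\dots,Z_h$ be consecutive lag vectors from one stationary regime, in either time order. Let $\Gamma$ be their covariance, and put $\Xi=h^{-1}\sum_tZ_tZ_t^\top-\Gamma$. Fix $W$ with $\|W\|_F\le1$, $B\in\mathbb R^{p\times P}$ with $\|B\|_{\rm op}\le1$, an index set $S$, and $y\ge1$. Each of the following holds with probability at least $1-e^{-y}$.*

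*(a) $\max_{j\le h}\big|\sum_{t\le j}(Z_t^\top WZ_t-\langle W,\Gamma\rangle)\big|\le C(\sqrt{hy}+y)$.*

*(b) $\|(B\Xi)_S\|_F\le C(1+\sqrt{y/h})\sqrt{(|S|+y)/h}$.*

*(c) $\|B\Xi\|_{(m)}\le C\sqrt{m\log(eN/m)/h}$, provided that $y\le m\le N$ and $y+\log(ep)\le h$.*

*Proof.* The matrix $\mathbf Z=(Z_1,\dots,Z_h)$ is centred Gaussian, and its vectorization has covariance at most $(M+1)\Lambda I$. The Maurey–Pisier inequality (Pisier, 1986, Theorem 2.2) states in this case that
$$\|f(\mathbf Z)-\mathbb Ef(\mathbf Z)\|_{L^y}\le C\sqrt y\,\big\||\nabla f|(\mathbf Z)\big\|_{L^y} \tag{16}$$
for every integrable, locally Lipschitz $f$. Here $|\nabla f|$ is the local Lipschitz constant for the Frobenius norm. By Markov's inequality, a variable exceeds $e$ times its $L^y$ norm with probability at most $e^{-y}$.

For a fixed matrix $Q$ with $r$ rows,
$$\big\|\,\|Q\mathbf Z\|_F\big\|_{L^y}\le C\|Q\|_F(\sqrt h+\sqrt y),\qquad\big\|\,\|Q\mathbf Z\|_{\rm op}\big\|_{L^y}\le C\|Q\|_{\rm op}(\sqrt r+\sqrt h+\sqrt y). \tag{17}$$
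The first bound follows from (16) and the second moment. The second follows from Gaussian tails and $1/4$-nets of the two unit spheres.

(a) Let $U_j$ be the partial sums. Each has gradient norm at most $\|(W+W^\top)\mathbf Z\|_F$. Applying (16) and (17) to a subinterval gives
$$\|U_j-U_i\|_{L^y}\le C\big(\sqrt{(j-i)y}+y\big). \tag{18}$$
Every interval $[1,j]$ is a union of dyadic intervals, with at most one of each length. Using (18) with $y=4$,
$$\mathbb E\max_j|U_j|\le C\sum_{i\ge0:\,2^i\le h}(h/2^i)^{1/4}2^{i/2}\le C\sqrt h.$$
Now apply (16) and (17) to $f=\max_j|U_j|$, which obeys the same gradient bound.

(b) By (18), $\mathbb E\|(B\Xi)_S\|_F\le C\sqrt{|S|/h}$. This norm is the supremum of $\langle V,B\Xi\rangle$ over $V$ supported on $S$ with $\|V\|_F=1$. The gradient of $\langle V,B\Xi\rangle$ is $h^{-1}(V^\top B+B^\top V)\mathbf Z$. Its Frobenius norm is at most
$$h^{-1}\big(\|\Pi_1B\mathbf Z\|_{\rm op}+\|\Pi_2\mathbf Z\|_{\rm op}\big),$$
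where $\Pi_1$ and $\Pi_2$ select the row and column indices occurring in $S$. Each has at most $|S|$ rows. By (16) and (17), the deviation from the mean has $L^y$ norm at most $C\sqrt y(\sqrt{|S|}+\sqrt h+\sqrt y)/h$. This proves (b).

(c) Suppose first that $m\ge p$, and put $r=2\log(eN/m)\le Ch$. We have
$$\|B\Xi\|_{(m)}\le\sqrt m\Big(m^{-1}\sum_e|(B\Xi)_e|^r\Big)^{1/r}.$$
By (18), the mean is at most $C\sqrt m\,(N/m)^{1/r}\sqrt{r/h}\le C\sqrt{mr/h}$. The gradient bound in (b), with all rows and columns selected, bounds the $L^y$ norm of the deviation by
$$C\sqrt y(\sqrt P+\sqrt h+\sqrt y)/h\le C\sqrt{(p+y)/h}\le C\sqrt{m/h}.$$

Suppose now that $m<p$, and put $m'=\lceil y/\log(ep)\rceil\le m$. Apply (b) to all sets of size $m'$, with $y$ replaced by $y+m'\log N\le Cm'\log(ep)\le Ch$. A union bound gives
$$\|B\Xi\|_{(m)}^2/m\le\|B\Xi\|_{(m')}^2/m'\le C\log(ep)/h.$$
Finally, $\log(ep)\le\log(eN/m)$ because $N\ge p^2$. ∎

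**Lemma 12.** *Suppose that $I_1^-$ uses a single segment with coefficients $A$, and put $d=\max\{1,\|A\|_0\}$. There are $\lambda,\alpha,C_*$ such that, for $x\ge1$, the bound $\|\widehat A-A\|_{\rm op}\le\epsilon_0$ holds with probability at least $1-e^{-x}$ in each of these cases:*

*(a) $\widehat A=\widehat A_1$ and $h\ge C_*\{d\log(ep)+x\}$;*

*(b) $\widehat A=\widehat A_2$ and $h\ge C_*\{d\log(1+p/d)+x\}$;*

*(c) $\widehat A$ is a least squares fit and $h\ge C_*(p+x)$.*

*Proof.* Put $E=\widehat A-A$, $G=\mathbb E\widehat G$ and $U=\widehat G_{XY}-A\widehat G$. For $V,V'$ of unit Frobenius norm, both $\langle V,U\rangle$ and $\langle V,V'(\widehat G-G)\rangle$ have the form $\langle W,\Xi\rangle$ with $\|W\|_F\le C$. Lemma 11(a) therefore applies to them.

(a) This is the standard Lasso argument. Let $m=\lceil d+x/\log(ep)\rceil$ and $\epsilon=(\lambda/4)\sqrt{m\log(ep)/h}$. Take a union bound over supports of size $m$ and $1/4$-nets on them, whose log-cardinality is at most $Cm\log(ep)$. For $\lambda$ large, with probability at least $1-e^{-x}$, both quantities above are at most $\epsilon$ in absolute value for all $m$-sparse unit $V,V'$.

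Sorting the entries of $E$ expresses it as a sum of $m$-sparse matrices whose Frobenius norms add up to at most $\chi=\|E\|_F+\|E\|_1/\sqrt m$. Optimality of $\widehat A_1$ gives
$$0\le\langle E,E\widehat G\rangle\le2\epsilon\chi+\frac{4\epsilon}{\sqrt m}\big(2\sqrt m\|E\|_F-\|E\|_1\big)=10\epsilon\|E\|_F-\frac{2\epsilon}{\sqrt m}\|E\|_1.$$
Hence $\chi\le6\|E\|_F$. Also $\langle E,E\widehat G\rangle\ge\Lambda^{-1}\|E\|_F^2-\epsilon\chi^2$. It follows that $(\Lambda^{-1}-36\epsilon)\|E\|_F\le10\epsilon$, which suffices for $C_*$ large.

(b) Take a union bound over pairs of supports of size at most $2\bar m$ and $1/4$-nets on them. The log-cardinality is at most $C\bar m\log(epL/\bar m)\le C\alpha h$. If $C_*\ge1/\alpha$, then with probability at least $1-e^{-x}$,
$$\|U\|_\circ\le C\sqrt\alpha,\qquad\|\widehat G-G\|_\circ\le C\sqrt\alpha.$$
Put $d'=\min\{d,pL\}$. Since $d'\log(epL/d')\le Cd\log(1+p/d)$, we have $\bar m\ge d'$ for $C_*$ large. So $A$ is feasible, and $\|E\widehat G\|_\circ\le2\|U\|_\circ$.

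If $E\ne0$, its leading left and right singular vectors $u,v$ are $2\bar m$-sparse. Therefore
$$\|E\|_{\rm op}(\Lambda^{-1}-C\sqrt\alpha)\le\|E\|_{\rm op}\,v^\top\widehat Gv=u^\top E\widehat Gv\le2C\sqrt\alpha.$$
This suffices for $\alpha$ small.

(c) If $C_*\ge L/\alpha$, then $\bar m=pL$. Every matrix is then feasible, and any least squares fit makes the criterion in (b) zero. The proof of (b) applies. ∎
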